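\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tW}{\widetilde W}
\newcommand{\by}{\overline{y}}
\newcommand{\bu}{\overline{u}}
\newcommand{\bp}{\overline{p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1:} \textbf{#2.}}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp turnpike and HJB asymptotics under control constraints]{Sharp conditions and rates for the turnpike property and the long-time behavior of the Hamilton-Jacobi-Bellman equation in constrained LQ problems}
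\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the value function $V(x,T)$ of a finite-dimensional linear-quadratic problem with a general final cost and controls in a closed convex set, whose boundary may contain the optimal steady control. Esteve, Kouhkouh, Pighin and Zuazua proved that $V(x,T)-V_sT\to W(x)+\lambda$ if the drift matrix is invertible and the system can be stabilized to every trajectory. We dispense with both hypotheses. Under detectability and Slater's condition for the steady problem, the expansion holds in the interior of the domain of $W$. It holds near the turnpike if and only if an eigenvector test is passed.
The error is always $O(1/T)$. This is optimal even under the earlier hypotheses, which therefore do not imply an exponential turnpike. We give a growth condition on the Hamiltonian that yields exponential convergence and an exponential turnpike with saturated constraints, and we prove that it is necessary for semialgebraic constraint sets.
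\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and setting}

Over a long time horizon, optimal trajectories tend to stay near the best steady state of the system, called the \emph{turnpike}. Esteve, Kouhkouh, Pighin and Zuazua \cite{EKPZ} used this fact to find the long-time behavior of the value function of a linear-quadratic problem with control constraints, allowing the steady control to saturate them. In \cite[Section 3.2]{EKPZ} they asked whether the invertibility of the drift matrix can be dropped, and at what rate the turnpike is approached, suggesting that the rate could be exponential. Here we determine when their expansion holds, for which initial states, and how fast it converges. The rate turns out to be governed by the eigenvalues of the drift on the imaginary axis.

Let $A,C\in\mathcal M_n(\R)$, $B\in\mathcal M_{n,m}(\R)$ and $z\in\R^n$. Let $U\subseteq\R^m$ be nonempty, closed and convex, and let $g:\R^n\to\R$ be locally Lipschitz and bounded from below. We consider the system
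\begin{equation}\label{ode}
\dot y(s)=Ay(s)+Bu(s),\qquad u(s)\in U,
\end{equation}
with locally square-integrable controls, the running cost $J_s(u,y):=\frac12\big(|u|^2+|Cy-z|^2\big)$, and the value function
\begin{equation}\label{V}
V(x,T):=\inf\Big\{\int_0^TJ_s(u,y)\,ds+g(y(T))\ :\ y(0)=x\Big\}.
\end{equation}
The associated Hamilton-Jacobi-Bellman equation is $\partial_TV+H(x,\nabla V)=\ell(x)$, with $V(\cdot,0)=g$, where
\[
H(x,p):=\max_{u\in U}\Big\{-(p,Ax+Bu)-\tfrac12|u|^2\Big\},\qquad \ell(x):=\tfrac12|Cx-z|^2.
\]

\emph{Throughout the paper, $(A,C)$ is detectable and the set of steady states $M_s:=\{(u,y)\in U\times\R^n: Ay+Bu=0\}$ is nonempty.} Since $\ker A\cap\ker C=\{0\}$, the function $J_s$ has a unique minimizer $(\bu,\by)$ on $M_s$. We put $V_s:=J_s(\bu,\by)$ and $U_0:=U-\bu$. Our only other general hypothesis is Slater's condition for the steady problem,
\begin{equation}\label{Q}
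0\in\operatorname{int}\,(A\R^n+BU),\tag{Q}
\end{equation}
which is automatic if $A$ is invertible. Under \eqref{Q}, or if $U$ is a polyhedron, the steady problem has a Lagrange multiplier \cite[Sections 28--29]{Ro}. This is a vector $\bp$ such that
\begin{equation}\label{mult}
A^*\bp+C^*(C\by-z)=0,\qquad (\nu,v)\ge0\quad\forall v\in U_0,\qquad\text{where }\nu:=\bu+B^*\bp .
\end{equation}
We fix one such $\bp$. The costs of reaching and of leaving the turnpike are
\begin{align}
W(x)&:=\inf\Big\{\lim_{S\to\infty}\int_0^S[J_s(u,y)-V_s]\,ds\ :\ y(0)=x\Big\},\label{W}\\
\lambda&:=\inf\Big\{\lim_{S\to\infty}\int_{-S}^0[J_s(u,y)-V_s]\,ds+g(y(0))\ :\ y(-\infty)=\by\Big\}.\label{lambda}
\end{align}
We shall see that these limits exist in $(-\infty,+\infty]$, that $W$ is convex and that $\lambda$ is finite. Set
\[
\cD:=\{W<+\infty\},\qquad \cO:=\operatorname{int}\cD,\qquad \cR(x,T):=V(x,T)-V_sT-W(x)-\lambda .
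\]
Proposition \ref{prop:domain} gives an explicit formula for $\cO$.

\subsection{A turnpike result with rates}

We use the following form of Brammer's controllability test \cite{Br}.

\begin{definition}\label{def:test}
An eigenvalue of $A$ is \emph{neutral} if its real part is zero. Let $Y\subseteq\R^m$ be a closed convex set containing $0$. An eigenvalue $\zeta$ of $A$ is \emph{$Y$-controllable} unless $A^*$ has an eigenvector $f$ for $\zeta$ such that
\begin{enumerate}
\item $\zeta$ and $f$ are real and $(f,Bv)\ge0$ for all $v\in Y$, or
\item $\zeta$ is not real and $f^\top Bv=0$ for all $v\in Y$.
\end{enumerate}
\end{definition}

Let $N$ be the space of those $w\in\R^n$ for which $e^{tA^*}w$ is bounded for $t\in\R$. It is spanned by the real and imaginary parts of the eigenvectors of $A^*$ with neutral eigenvalues. Define
\[
\Gamma(w):=\sup_{t\in\R}H(\by,\bp+e^{tA^*}w)-H(\by,\bp)\ \ge0,\qquad w\in N,
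\]
and, for $r\in[2,\infty)$, consider the growth condition
\begin{equation}\label{G}
\exists\,c>0:\qquad\Gamma(w)\ge c|w|^r\quad\text{for all }w\in N\text{ with }|w|\le1.\tag{G$_r$}
\end{equation}
Below, $\Psi$ denotes any of the following functions whose hypothesis is satisfied:
\begin{equation}\label{Psi}
\Psi(t):=\begin{cases}
(1+t)^{-1}&\text{no hypothesis (we then set $r=\infty$)},\\
(1+t)^{-\frac{r+2}{r-2}}&\text{(G$_r$) with $r>2$, neutral eigenvalues semisimple},\\
e^{-\mu t}&\text{(G$_2$)}.
\end{cases}
\end{equation}
The letters $K,c,\mu$ stand for positive constants that may change from line to line. They may depend on the data and on a compact set $\Omega$ of initial states, but not on $x\in\Omega$ or on $T$.

\begin{theorem}\label{th:turnpike}
Assume \eqref{Q}, and let $\Omega\subset\cO$ be compact. For all $x\in\Omega$ and $T\ge1$, every optimal pair $(u_T,y_T)$ for \eqref{V} satisfies
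\begin{equation}\label{tp}
\sup_{[t,T-t]}|y_T-\by|^2+\int_t^{T-t}\big[|u_T-\bu|^2+|y_T-\by|^2\big]ds\le K\Psi(t),\qquad 0\le t\le T/2 .
\end{equation}
If \textup{(G$_2$)} holds, then
\begin{equation}\label{exptp}
|y_T(t)-\by|+|u_T(t)-\bu|\le K\big(e^{-\mu t}+e^{-\mu(T-t)}\big),\qquad 0\le t\le T .
\end{equation}
\end{theorem}

Condition (G$_2$) is void if $A$ has no neutral eigenvalue. In that case the turnpike is exponential for every closed convex set $U$, wherever $\bu$ lies. Otherwise, one can use the following criterion.

\begin{proposition}\label{prop:face}
Assume \eqref{Q}, and consider the face $U_\nu:=\{v\in U_0:(\nu,v)=0\}$. If all neutral eigenvalues are $U_\nu$-controllable, then \textup{(G$_2$)} holds. If one of them is not and $U$ is a polyhedron, then $\Gamma(w)=0$ for some $w\in N\setminus\{0\}$.
\end{proposition}

\subsection{Main results}

\begin{theorem}\label{th:main}
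\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume \eqref{Q}. For every compact set $\Omega\subset\cO$,
\begin{equation}\label{main}
\big|V(x,T)-V_sT-W(x)-\lambda\big|\le K\Psi(T),\qquad x\in\Omega,\ T\ge1 .
\end{equation}
In particular, the error is always $O(1/T)$. If $x\notin\cD$, then $V(x,T)-V_sT\to+\infty$.
\item Assume \eqref{Q} and $\by\in\cO$. Then $\cD$ is open, and $W$ is a viscosity solution of
\begin{equation}\label{erg}
c_0+H(x,\nabla\varphi)=\ell(x)
\end{equation}
in $\cD$, with $c_0=V_s$. It is bounded from below and tends to $+\infty$ at every point of $\partial\cD$. Conversely, let $\cD'\ni\by$ be open and $c_0\in\R$. Let $\varphi\in C(\cD')$ be a viscosity solution of \eqref{erg} that is bounded from below and tends to $+\infty$ at every point of $\partial\cD'$. Then $c_0=V_s$, $\cD'=\cD$, and $\varphi-W$ is constant.
\item If $U$ is a polyhedron, then $\cR(\cdot,T)\to0$ locally uniformly in $\cO$ even when \eqref{Q} fails.
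\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{EKPZ} gives convergence without a rate. It assumes that $A$ is invertible and that $(A,B)$ is \emph{$U$-stabilizable}. The latter means that for every admissible pair $(u_1,y_1)$ on $(0,\infty)$ and every $x$, some admissible pair $(u,y)$ with $y(0)=x$ satisfies $\|(u-u_1,y-y_1)\|_{L^1\cap L^2}\le K|x-y_1(0)|$.

These hypotheses imply \eqref{Q} and $\cO=\R^n$. The integrals in \eqref{W} are required in \cite{EKPZ} to converge absolutely. This does not change $W$, since a trajectory of finite cost can be stabilized from a large time $t$ onwards at cost $O(|y(t)-\by|)$. As $W(\by)=0$, the two constants $\lambda$ agree as well. So Theorem \ref{th:main} contains that result.

If $U$ is bounded, $U$-stabilizability forces $A$ to be Hurwitz. Indeed, suppose $A^*f=\zeta f$ with $f\neq0$ and $\re\zeta\ge0$, and let $u_1(t)$ maximize $\re(e^{-\zeta t}f^\top Bu)$ over $U$. Then $\re(e^{-\zeta t}f^\top(y-y_1))$ is nonincreasing for every admissible $y$, so it cannot tend to zero if it starts negative. Theorem \ref{th:main} has no such restriction.
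\end{remark}

The next theorem shows that the hypotheses and the rates are the right ones. Let $k$ be the largest size of a Jordan block of $A$ with a neutral eigenvalue, with $k=1$ if there is none.

\begin{theorem}\label{th:sharp}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\liminf_{T\to\infty}[V(x,T)-V_sT]<+\infty$ for all $x$ near $\by$;
\item every eigenvalue of $A$ with nonnegative real part is $U_0$-controllable;
\item \eqref{Q} holds and $\by\in\cO$.
\end{enumerate}
\item Assume these conditions. Let $\Omega\subset\cO$ be a compact neighborhood of $\by$, and take the final cost $g_0(y):=\max\{(\bp,y-\by),-1\}$. Then, for all $T\ge1$ and all $w\in N$ with $|w|\le1$,
\begin{equation}\label{lower}
\max_{x\in\Omega}\,[-\cR(x,T)]\ \ge\ c\,T^{1-2k}|w|^2-K\,T^{2k-1}\,\Gamma(w).
\end{equation}
\item Assume \eqref{Q}. For a solution on $[0,T]$ of the optimality system
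\[
\dot y=Ay+B\,\Pi_U(-B^*p),\qquad-\dot p=A^*p+C^*(Cy-z),
\]
where $\Pi_U$ is the projection onto $U$, put $d:=|y-\by|+|p-\bp|$. Then \textup{(G$_2$)} holds if and only if there are $K,\mu,\delta>0$ such that, for all $T$, every solution with $d(0)+d(T)\le\delta$ satisfies
\begin{equation}\label{dich}
d(t)\le K\,\big(d(0)+d(T)\big)\big(e^{-\mu t}+e^{-\mu(T-t)}\big),\qquad 0\le t\le T.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{Q} and $\by\in\cO$. All estimates below are understood locally uniformly in $x\in\cO$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $k=1$ and $2<r<\infty$. Then $\cR=O(T^{-\frac{r+2}{r-2}})$ for every $g$ if and only if \eqref{G} holds. If $\Gamma$ vanishes at some $w\ne0$, then for $g=g_0$ the error on a compact neighborhood of $\by$ is of exact order $1/T$.
\item If $U$ is semialgebraic, the following are equivalent: condition \textup{(G$_2$)}; exponential decay of $\cR$ for every $g$; the exponential turnpike \eqref{exptp} for every $g$. For general $U$, each of the last two properties implies
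\begin{equation}\label{log}
\Gamma(w)\ge c\,|w|^2\big(\log(e/|w|)\big)^{2-4k},\qquad w\in N,\ 0<|w|\le1 .
\end{equation}
\end{enumerate}
\end{corollary}

Thus, for a polyhedron and $k=1$, the worst-case error is either exponentially small or of exact order $1/T$, and Proposition \ref{prop:face} decides which. Example \ref{ex:osc} is a harmonic oscillator that satisfies all the hypotheses of \cite{EKPZ}, and for which $\cR(x,T)\le-1/(2T)$ and $|y_T(t)-\by|\ge c/T$ for all $t$. Further examples show that every exponent in \eqref{Psi} is attained, that \eqref{Q} cannot be omitted for general $U$, and that \eqref{main} may fail on $\partial\cD$.

\subsection{Related literature}

Without constraints, exponential turnpike estimates were proved in \cite{PZ,TZ}; see also the survey \cite{TZ2}. For necessary conditions and non-stabilizable systems, still without constraints, see \cite{GL,SY}. The exponential estimate extends to constrained problems when $\bu$ is interior to $U$ \cite{Tr}. The saturated case is singled out in \cite[Section 1.1]{Tr} as one where linearization does not apply, and dissipativity methods such as those of \cite{GG} give weaker forms of the turnpike property. A scalar example in \cite[Remark 4.3]{BCST} shows that uniform exponential estimates may fail without interiority. Polynomial turnpikes arise for other reasons in \cite{Tr} (monotone coordinates) and in \cite{ZT} (infinitely many oscillators). Integral estimates with decay in the interior of the time interval were obtained in \cite{Gu} from a cheap control hypothesis.

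After \cite{EKPZ}, the closest results on the value function are those of A\v{s}kovi\'c, Tr\'elat and Zidani. They treat unconstrained LQ problems in \cite{ATZ2}. In \cite{ATZ} they treat dissipative nonlinear problems with fixed endpoints, assuming that $\bu$ is interior and that the Kalman condition holds, and they obtain an $o(1)$ remainder. The description \eqref{lambda} of the last term by a backward problem follows these papers.

Our proofs use the identity for the product of the state and the adjoint state, which is central in \cite{PZ} and in the convex duality theory of \cite{Ro2,Go}. The description of $\cO$ adapts classical results on constrained controllability \cite{Br,SB}. The main new step is to estimate the adjoint state through the Hamiltonian itself, and only along the neutral modes. No linearization of the optimality system is needed.

\subsection{Known results on Hamilton-Jacobi equations}

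The long-time behavior of unbounded solutions in $\R^n$ is studied in \cite{BLNP} for coercive Hamiltonians, and in \cite{CM} for a class of non-coercive ones. Our Hamiltonian is in general neither coercive nor strictly convex. Convex solutions of stationary equations of convex control problems are characterized in \cite{Go}, whereas Theorem \ref{th:main}(ii) assumes no convexity of $\varphi$. Its proof combines the suboptimality principle \cite{BCD} with Ishii's use of strict subsolutions \cite{Is}.

\medskip
\textbf{Section \ref{sec:main}} contains the proof of Theorem \ref{th:main}. \textbf{Section \ref{sec:sharp}} contains the proofs of Theorem \ref{th:sharp} and Corollary \ref{cor}, and the examples. \textbf{Section \ref{sec:open}} lists the questions left open. The turnpike estimates are proved in \textbf{Appendix \ref{app:tp}}, and $\cO$ is computed in \textbf{Appendix \ref{app:dom}}.

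\section{Infinite horizon problems and proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Centering the cost at the turnpike}

Write $\xi=y-\by$, $v=u-\bu$ and $\xi_0=x-\by$. A \emph{trajectory} is a pair $(\xi,v)$ with $\dot\xi=A\xi+Bv$ and $v(t)\in U_0$.

By detectability, there are a matrix $F_0$ and a symmetric matrix $P_0>0$ with $(P_0\xi,(A-F_0C)\xi)=-|\xi|^2$. By Young's inequality, a small multiple $P$ of $P_0$ satisfies, for some $\kappa>0$,
\begin{equation}\label{lyap}
(P\xi,A\xi+Bv)+\kappa|\xi|^2\le\tfrac12|C\xi|^2+\tfrac12|v|^2\qquad\forall\,\xi\in\R^n,\ v\in\R^m .
\end{equation}
Integrating along a trajectory gives, with $K$ independent of $a<b$,
\begin{equation}\label{det}
\sup_{[a,b]}|\xi|^2+\int_a^b|\xi|^2\le K\Big(|\xi(a)|^2+\int_a^b\big[|C\xi|^2+|v|^2\big]\Big).
\end{equation}

In the rest of this section, we assume that a multiplier $\bp$ exists. Define
\[
L(\xi,v):=\tfrac12|C\xi|^2+\tfrac12|v|^2+(\nu,v)\ \ge\ \tfrac12|C\xi|^2+\tfrac12|v|^2\qquad(v\in U_0).
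\]
By \eqref{mult}, we have $J_s(u,y)-V_s=L(\xi,v)-(\bp,A\xi+Bv)$, and hence
\begin{equation}\label{rot}
\int_a^b[J_s(u,y)-V_s]=\int_a^bL+(\bp,\xi(a)-\xi(b)).
\end{equation}
If $\int_0^\infty L<\infty$, then $\xi\in H^1(0,\infty)$ by \eqref{det}, so $\xi(t)\to0$. If $\int_0^\infty L=\infty$, then \eqref{det} and \eqref{rot} show that the limit in \eqref{W} is $+\infty$. For a continuous function $G$ with $G(\xi)\ge-K(1+|\xi|)$, set
\begin{gather*}
\tV_G(\xi_0,T):=\inf_{\xi(0)=\xi_0}\Big\{\int_0^TL+G(\xi(T))\Big\},\qquad
\tW(\xi_0):=\inf_{\xi(0)=\xi_0}\int_0^\infty L,\\
\lambda_G:=\inf_{\xi(-\infty)=0}\Big\{\int_{-\infty}^0L+G(\xi(0))\Big\}.
\end{gather*}
From now on, $G(\xi):=g(\by+\xi)-(\bp,\xi)$. Then
\[
V(x,T)-V_sT=(\bp,\xi_0)+\tV_G(\xi_0,T),\qquad W(x)=(\bp,\xi_0)+\tW(\xi_0),\qquad\lambda=\lambda_G,
\]
so that $\cR=\tV_G-\tW-\lambda_G$. Moreover, \eqref{det} and Young's inequality give
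\begin{equation}\label{coer}
\int_a^bL+G(\xi(b))\ge\frac12\int_a^bL-K(1+|\xi(a)|).
\end{equation}
Thus $\lambda$ is finite, and finite horizon optimal controls exist by the direct method.

\begin{lemma}\label{lem:W}
The function $\tW$ is convex and lower semicontinuous, with $\tW\ge0=\tW(0)$, and $W$ is bounded from below. If $x\notin\cD$, then $V(x,T)-V_sT\to+\infty$.
\end{lemma}

\begin{proof}
The value functions $\tV_0(\cdot,T)$ with zero final cost are finite and convex, hence continuous. They increase with $T$ and are at most $\tW$. If they stay below a number $M$ at $\xi_0$, a weak $L^2_{loc}$ limit of optimal controls gives $\tW(\xi_0)\le M$. So $\tW=\sup_T\tV_0(\cdot,T)$. This proves the assertions on $\tW$ and, by \eqref{coer}, the last assertion.

Let $X$ be the unobservable subspace of $(A,C)$. By \eqref{mult}, $\bp\perp AX$, and $AX=X$ by detectability. The observability inequality on $\R^n/X$ then yields $|(\bp,\xi_0)|^2\le K\int_0^1L$ for every trajectory from $\xi_0$. Hence $W\ge\tW-K\tW^{1/2}\ge-K$ on $\cD$.
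\end{proof}

The next lemma reduces the problem to convex final costs.

\begin{lemma}\label{lem:cvx}
Let $\Omega\subset\cO$ be compact. There is a family $(G_a)_{|a|\le M}$ of convex functions $G_a\ge G$, uniformly bounded and uniformly Lipschitz on each bounded set, such that
\[
\tV_G(\xi_0,T)=\min_{|a|\le M}\tV_{G_a}(\xi_0,T)\quad(x\in\Omega,\ T>0),\qquad\lambda_G=\inf_{|a|\le M}\lambda_{G_a}.
\]
For $x\in\Omega$, every optimal trajectory for $G$ is optimal for some $G_a$, and the optimal trajectories for all the $G_a$ satisfy $\int_0^TL+\sup|\xi|\le K$.
\end{lemma}

\begin{proof}
The convex function $\tW$ is bounded on $\Omega-\by$. By \eqref{det}, from each point of this set there starts a trajectory with $\int_0^\infty L+\sup|\xi|\le K$. So $\tV_G(\xi_0,T)\le K$. By \eqref{coer} and \eqref{det}, there is $M$ such that $|\xi(T)|\le M$ for all optimal trajectories, and $|\xi(0)|\le M$ for all backward trajectories of cost at most $\lambda_G+1$.

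Let $l(s)$ be the Lipschitz constant of $G$ on $\{|\xi|\le M+s\}$, and put
\[
G_a(\xi):=G(a)+\int_0^{|\xi-a|}l(s)\,ds .
\]
This function is convex because $l$ is nondecreasing. It satisfies $G_a\ge G$, with equality at $a$. Taking for $a$ the endpoint of an optimal or nearly optimal trajectory gives the two formulas and the optimality claim. The final bound follows from $\tV_{G_a}\le K$, \eqref{coer} and \eqref{det}.
\end{proof}

\subsection{The optimality system}

For $\pi\in\R^m$, define the convex function
\[
h(\pi):=\max_{v\in U_0}\Big\{-(\pi+\nu,v)-\tfrac12|v|^2\Big\}.
\]
The maximum is attained at $v(\pi):=\Pi_{U_0}(-\nu-\pi)$. Since the maximized function is strongly concave, $0\in U_0$ and $(\nu,\cdot)\ge0$ on $U_0$, we have
\begin{equation}\label{hb}
\tfrac12|v(\pi)|^2\le h(\pi)\le\tfrac12|\pi|^2 .
\end{equation}
Also $H(\by,\bp+q)-H(\by,\bp)=h(B^*q)$, so that $\Gamma(w)=\sup_th(B^*e^{tA^*}w)$.

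An \emph{extremal} is a solution $(\xi,q)$ of the globally Lipschitz system
\begin{equation}\label{os}
\dot\xi=A\xi+Bv,\qquad-\dot q=A^*q+C^*C\xi,\qquad v=v(B^*q).
\end{equation}
This is the system in Theorem \ref{th:sharp}(iii), with $q=p-\bp$. Along an extremal,
\begin{equation}\label{energy}
-\frac d{dt}(q,\xi)=L(\xi,v)+h(B^*q)+\tfrac12|C\xi|^2 .
\end{equation}
Let $(\xi',v')$ be any trajectory. By convexity, and since $(v+\nu+B^*q,v'-v)\ge0$, we have $L(\xi',v')-L(\xi,v)\ge-\frac d{dt}(q,\xi'-\xi)$. Hence
\begin{equation}\label{verif}
\int_a^bL(\xi',v')\ge\int_a^bL(\xi,v)+(q,\xi'-\xi)(a)-(q,\xi'-\xi)(b).
\end{equation}

\begin{lemma}\label{lem:ends}
In the setting of Lemma \ref{lem:cvx}, each optimal trajectory for $G_a$ comes from an extremal with $q(T)\in\partial G_a(\xi(T))$ and $|q(0)|+|q(T)|\le K$.
\end{lemma}

\begin{proof}
The cost is a continuous convex functional of $v\in L^2(0,T;\R^m)$. The subdifferential sum and chain rules give \eqref{os} with $q(T)\in\partial G_a(\xi(T))$, and so $|q(T)|\le K$.

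Choose $\delta>0$ such that the closed $\delta$-neighborhood of $\Omega$ lies in $\cO$. If $q(0)\ne0$, take a trajectory $(\xi',v')$ from $\xi_0+\delta q(0)/|q(0)|$ with $\int_0^\infty L(\xi',v')+\sup|\xi'|\le K$. Then \eqref{verif} on $[0,T]$ gives $\delta|q(0)|\le K$.
\end{proof}

Let $E_s,E_c,E_u$ be the spectral subspaces of $A^*$ for the eigenvalues with negative, zero and positive real part. Write $q=q_c+q_h$, with $q_c\in E_c$ and $q_h\in E_s\oplus E_u$. Along an extremal, put
\[
D:=L(\xi,v)+h(B^*q)+|\xi|^2+|q_h|^2 .
\]
The following estimate is proved in Appendix \ref{app:tp}.

\begin{proposition}\label{prop:decay}
Assume that all neutral eigenvalues are $U_0$-controllable, and let $r$ and $\Psi$ be as in \eqref{Psi}. There is $\tau>0$ and, for every $\rho_0>0$, there are $K,\mu>0$ with the following property. Let $(\xi,q)$ be an extremal on $[0,T]$, with $T\ge\tau$ and
\[
\rho:=|\xi(0)|+|q(0)|+|\xi(T)|+|q(T)|\le\rho_0 .
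\]
Then, on every interval $I\subset[0,T]$ of length $\tau$,
\begin{equation}\label{window}
\sup_I|\xi|\le K\Big(\int_ID\Big)^{1/2},\qquad\sup_I|q|\le K\Big(\int_ID\Big)^{1/r},
\end{equation}
where the second bound means $|q|\le K$ if $r=\infty$. Moreover,
\begin{equation}\label{decay}
\int_t^{T-t}D\le K\Psi(t),\qquad0\le t\le T/2 .
\end{equation}
If $r=2$, the right-hand side of \eqref{decay} can be replaced by $K\rho^2e^{-\mu t}$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of \textup{(i)}]
The last assertion is in Lemma \ref{lem:W}. For \eqref{main}, we may assume $\cO\neq\emptyset$. Then all neutral eigenvalues are $U_0$-controllable, by Proposition \ref{prop:domain}. By Lemma \ref{lem:cvx}, it suffices to bound $|\tV_{G_a}-\tW-\lambda_{G_a}|$ uniformly in $a$. We may also assume $T\ge4\tau$, since this quantity is bounded.

\step{1}{Extremals on the half-lines}
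Fix $a$ and $x\in\Omega$. By Lemma \ref{lem:ends}, Proposition \ref{prop:decay} applies to the optimal extremals $(\xi_T,q_T)$, with $\rho_0$ independent of $a$, $x$ and $T$. Along a sequence $T_j\to\infty$, their values at $0$ and at $T_j$ converge. Hence $(\xi_{T_j},q_{T_j})$ and its translate by $T_j$ converge locally uniformly to bounded extremals $(\xi^+,q^+)$ on $[0,\infty)$ and $(\xi^-,q^-)$ on $(-\infty,0]$.

We have $\xi^+(0)=\xi_0$ and $q^-(0)\in\partial G_a(\xi^-(0))$. Both limits satisfy \eqref{window} and, in the obvious notation,
\[
\int_t^\infty D^++\int_{-\infty}^{-t}D^-\le K\Psi(t).
\]
In particular, $\xi^\pm(t)\to0$ as $t\to\pm\infty$. Every competitor of finite cost also tends to zero, and $q^\pm$ are bounded. So \eqref{verif} and the subgradient inequality for $G_a$ give
\begin{equation}\label{half}
\tW(\xi_0)=\int_0^\infty L^+,\qquad\lambda_{G_a}=\int_{-\infty}^0L^-+G_a(\xi^-(0)).
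\end{equation}

\step{2}{Comparison of the initial and final arcs}
Let $(\xi,q)$ be the optimal extremal on $[0,T]$, and let $t\le T/2$. Apply \eqref{verif} on $[0,t]$ to $\xi$ and $\xi^+$, in both orders. Since they have the same initial state,
\[
\Big|\int_0^tL-\int_0^tL^+\Big|\le\big(|q(t)|+|q^+(t)|\big)\big(|\xi(t)|+|\xi^+(t)|\big).
\]
Do the same on the final arcs. The subgradient inequality for $G_a$ takes care of the terms at the final time, and we get
\begin{multline*}
\Big|\int_{T-t}^TL+G_a(\xi(T))-\int_{-t}^0L^--G_a(\xi^-(0))\Big|\\
\le\big(|q(T-t)|+|q^-(-t)|\big)\big(|\xi(T-t)|+|\xi^-(-t)|\big).
\end{multline*}
The remaining terms in $\tV_{G_a}-\tW-\lambda_{G_a}$ are $\int_t^{T-t}L$, $-\int_t^\infty L^+$ and $-\int_{-\infty}^{-t}L^-$. Each is at most $K\Psi(t)$ in absolute value.

\step{3}{Choice of the splitting time}
The function $D(s)+D(T-s)+D^+(s)+D^-(-s)$ has integral at most $K\Psi(T/4)$ over $[T/4,T/2]$. So its integral over some subinterval $I$ of length $\tau$ is at most $K\Psi(T/4)/T$. Take $t\in I$ and put $\theta:=\frac12+\frac1r$. By \eqref{window} and Step 2,
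\[
|\tV_{G_a}-\tW-\lambda_{G_a}|\le K\Psi(T/4)+K\big(\Psi(T/4)/T\big)^{\theta}.
\]
If $r>2$, then $\Psi(t)=(1+t)^{-\theta/(1-\theta)}$, and both terms are at most $K\Psi(T)$. If $r=2$, then $\theta=1$, and the same holds after replacing $\mu$ by $\mu/4$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Define
\[
\cH(\xi,q):=\max_{v\in U_0}\{-(q,A\xi+Bv)-L(\xi,v)\}=H(\by+\xi,\bp+q)-\ell(\by+\xi)+V_s .
\]
For $\phi(\xi):=\varphi(\by+\xi)-(\bp,\xi)$, equation \eqref{erg} reads $\cH(\xi,\nabla\phi)=\gamma$, where $\gamma:=V_s-c_0$. Put $\cD_0:=\cD-\by$ and $\cD_0':=\cD'-\by$.

\step{1}{$W$ is a solution}
A trajectory of finite cost tends to $\by$, so it enters $\cO$. The same control takes nearby initial states into $\cO$. Hence $\cD$ is open. By Lemma \ref{lem:W}, $W$ is bounded from below and tends to $+\infty$ at $\partial\cD$.

Let $\xi_0\in\cD_0$. If the convex function $\tW$ has a supergradient at $\xi_0$, it is differentiable there. Dynamic programming with constant controls then gives $\cH(\xi_0,\nabla\tW(\xi_0))\le0$. Now let $q\in\partial\tW(\xi_0)$. The optimal trajectory $(\xi^+,v^+)$ in \eqref{half} has a continuous control, and
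\[
\int_0^tL^+=\tW(\xi_0)-\tW(\xi^+(t))\le-(q,\xi^+(t)-\xi_0).
\]
Dividing by $t$ and letting $t\to0$ gives $\cH(\xi_0,q)\ge0$.

\step{2}{Suboptimality}
We claim that every trajectory on $[a,b]$ that stays in $\cD_0'$ and has a continuous control satisfies
\begin{equation}\label{subopt}
\phi(\xi(a))\le\phi(\xi(b))+\int_a^b(L+\gamma).
\end{equation}
Let $\mathcal K\subset\cD_0'$ be a compact neighborhood of $\xi([a,b])$. Consider the Lipschitz function
\[
\phi_\varepsilon(s):=\max_{\eta\in\mathcal K}\Big\{\phi(\eta)-\frac1{2\varepsilon}\big|e^{-sA}(\eta-\xi(s))\big|^2\Big\}.
\]
Any maximizer $\eta_s$ is within $K\sqrt\varepsilon$ of $\xi(s)$. So, for small $\varepsilon$, the vector $q_s:=\varepsilon^{-1}e^{-sA^*}e^{-sA}(\eta_s-\xi(s))$ is a supergradient of $\phi$ at $\eta_s$. Wherever $\phi_\varepsilon$ is differentiable,
\[
\phi_\varepsilon'(s)=(q_s,A\eta_s+Bv(s))\ge-L(\eta_s,v(s))-\gamma .
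\]
Integrating and letting $\varepsilon\to0$ proves \eqref{subopt}. The zero trajectory gives $\gamma\ge0$.

\step{3}{Lower bound for $\phi$}
For $M>0$, the function $\tW_M:=\min\{\tW,M\}$ is locally Lipschitz on $\R^n$, because $\{\tW\le M\}$ is a closed subset of $\R^n$ contained in the open set $\cD_0$. Since $\cH(\xi,0)\le0$, we have $\cH(\xi,\nabla\tW_M)\le0$ almost everywhere. By Jensen's inequality, its mollification $\tW_M^\delta$ at scale $\delta$ satisfies $\cH(\xi,\nabla\tW_M^\delta)\le K\delta$ on bounded sets.

By \eqref{lyap}, $\cH(\xi,-P\xi)\le-\kappa|\xi|^2$. For $\varepsilon\in(0,1)$, set
\[
\psi(\xi):=(1-\varepsilon)\tW_M^\delta(\xi)-\tfrac\varepsilon2(P\xi,\xi).
\]
The function $\phi-\psi$ tends to $+\infty$ at $\partial\cD_0'$ and at infinity. So it attains its minimum at a point $\xi_\delta\in\cD_0'$, which stays bounded as $\delta\to0$. The supersolution property and the convexity of $\cH(\xi,\cdot)$ give
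\[
0\le\gamma\le\cH(\xi_\delta,\nabla\psi(\xi_\delta))\le K\delta-\varepsilon\kappa|\xi_\delta|^2 .
\]
Hence $\gamma=0$ and $\xi_\delta\to0$. In the inequality $\phi-\psi\ge(\phi-\psi)(\xi_\delta)$, let successively $\delta\to0$, $\varepsilon\to0$ and $M\to\infty$. We obtain $\phi\ge\tW+\phi(0)$ on $\cD_0'$. In particular, $\cD'\subseteq\cD$.

\step{4}{Conclusion}
Let $\xi_0\in\cD_0$. Let $t_0\ge0$ be the smallest time such that $\xi^+(t)\in\cD_0'$ for all $t>t_0$. By \eqref{subopt}, we have $\phi(\xi^+(t))\le\phi(0)+\tW(\xi_0)$ for $t>t_0$. So $\xi^+(t_0)\notin\partial\cD_0'$. It follows that $t_0=0$, $\xi_0\in\cD_0'$ and $\phi(\xi_0)\le\phi(0)+\tW(\xi_0)$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
The functions $\tV_{G_a}(\cdot,T)$ of Lemma \ref{lem:cvx} are convex and uniformly bounded on compact subsets of $\cO-\by$. So the functions $\tV_G(\cdot,T)$ are equi-Lipschitz on such sets, and it suffices to prove pointwise convergence.

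The optimal trajectories are bounded in $L^2(0,T)$ and in sup norm of the state, uniformly in $T$. Take weak $L^2_{loc}$ limits of them and of their translates by $T$. This gives a forward trajectory from $\xi_0$ and a backward trajectory in $L^2(-\infty,0)$, which therefore tends to $0$ at $-\infty$. Lower semicontinuity yields $\liminf\tV_G(\xi_0,T)\ge\tW(\xi_0)+\lambda_G$.

For the converse, take nearly optimal trajectories $(\xi^\pm,v^\pm)$ for $\tW(\xi_0)$ and $\lambda_G$. Replace them by their averages over $[t,t+\varepsilon]$ and $[t-\varepsilon,t]$, respectively. This does not increase $\int L$, moves $\xi^\pm(0)$ by $o(1)$ as $\varepsilon\to0$, and ensures that $v^\pm(t)\to0$ as $t\to\pm\infty$.

Since $U_0$ is a polyhedron, there is $\delta>0$ such that $v/\varepsilon\in U_0$ whenever $v\in U_0$ and $|v|\le\delta\varepsilon$. So, if $v_1,v_2\in U_0$ and one of them has norm at most $\delta\varepsilon$, then $(1-\varepsilon)(v_1+v_2)\in U_0$ by convexity. For large $T$, therefore,
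\[
t\longmapsto(1-\varepsilon)\big[(\xi^+,v^+)(t)+(\xi^-,v^-)(t-T)\big]
\]
is a trajectory on $[0,T]$. Its running cost is at most $\int L^++\int L^-+o(1)$, because the cross terms are scalar products of $L^2$ functions translated far apart. Its endpoints tend to $(1-\varepsilon)\xi^\pm(0)$. Let $T\to\infty$ and then $\varepsilon\to0$. The equi-Lipschitz property and the continuity of $G$ give $\limsup\tV_G(\xi_0,T)\le\tW(\xi_0)+\lambda_G$.
\end{proof}

\section{Optimality of the results}\label{sec:sharp}

\subsection{Proofs of Theorem \ref{th:sharp} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{th:sharp}]\

\step{1}{Proof of (i)}
The convex set $A\R^n+BU=A\R^n+BU_0$ contains $0$. So \eqref{Q} fails exactly when there is $f\in\ker A^*\setminus\{0\}$ with $(f,Bv)\ge0$ on $U_0$. Thus (b) implies \eqref{Q}, and Proposition \ref{prop:domain} shows that (b) and (c) are equivalent. By Theorem \ref{th:main}, (c) implies (a). By Lemma \ref{lem:W}, (a) and \eqref{Q} imply (c).

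It remains to show that (a) implies \eqref{Q}. If \eqref{Q} fails, we claim that
\begin{equation}\label{halfspace}
\liminf_{T\to\infty}V(x,T)/T>V_s\qquad\text{whenever }(f,x-\by)>0 .
\end{equation}
Otherwise, there are controls with $\int_0^TJ_s\le V_sT+o(T)$ along a sequence $T\to\infty$. By \eqref{det}, we have $|\xi(T)|^2+\int_0^T[|\xi|^2+|v|^2]=O(T)$. The time averages $(\hat u_T,\hat y_T)\in U\times\R^n$ are therefore bounded, and
\[
A\hat y_T+B\hat u_T=(y(T)-x)/T\to0,\qquad J_s(\hat u_T,\hat y_T)\le V_s+o(1),
\]
the latter by Jensen's inequality. Hence $\hat y_T\to\by$. But $(f,\xi(t))$ is nondecreasing, so $(f,\hat y_T-\by)\ge(f,x-\by)>0$. This is a contradiction.

\step{2}{Proof of (ii)}
For $g=g_0$, the function $G$ is nonnegative and vanishes near $0$. So $\lambda=0$ and $-\cR=\tW-\tV_G$. Put $w(t):=e^{-tA^*}w$, so that $|w(t)|\le K|w|$. Along the optimal infinite horizon trajectory from $\xi_0$, the definition of $h$ gives
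\[
\frac d{dt}(w(t),\xi)=(B^*w(t),v)\ge-\Gamma(w)-L .
\]
Multiply by $1-t/S$ and integrate by parts over $[0,S]$. By Young's inequality and \eqref{det},
\begin{align}
(w,\xi_0)&\le\tW(\xi_0)+S\,\Gamma(w)+K|w|S^{-1/2}\|\xi\|_{L^2(0,\infty)}\nonumber\\
&\le2\tW(\xi_0)+|\xi_0|^2+S\,\Gamma(w)+K_1|w|^2/S .\label{dualtest}
\end{align}
Let $\Lambda$ be the spectral projection of $A$ associated with the neutral eigenvalues. Then $\Lambda^*w=w$. Choose $\xi_0:=s\Lambda w$, with $s:=\varepsilon T^{1-2k}$ and $\varepsilon>0$ small and fixed. Then $\by+\xi_0\in\Omega$ and $(w,\xi_0)=s|w|^2$.

We have $|e^{tA}\xi_0|\le KT^{k-1}s|w|\le K\varepsilon$ on $[0,T]$. So the zero control has no final cost, and for $\varepsilon$ small enough
\[
2\tV_G(\xi_0,T)+|\xi_0|^2\le KT^{2k-1}s^2|w|^2\le\tfrac14s|w|^2 .
\]
Taking $S=4K_1/s$ in \eqref{dualtest}, we obtain $2(\tW-\tV_G)\ge\frac12s|w|^2-4K_1\Gamma(w)/s$. This is \eqref{lower}.

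\step{3}{Proof of (iii)}
If a neutral eigenvalue is not $U_0$-controllable and $f$ is as in Definition \ref{def:test}, then $\Gamma(\re f)=0$. So (G$_2$) implies the hypothesis of Proposition \ref{prop:decay}. That proposition gives \eqref{dich} for $T\ge\tau$, and Gronwall's lemma gives it for $T\le\tau$.

Conversely, suppose that (G$_2$) fails. Since $\Gamma$ is convex and $\Gamma(0)=0$, there are nonzero $w_j\in N$ with $w_j\to0$ and $\Gamma(w_j)=o(|w_j|^2)$. By \eqref{hb}, the pair $(0,e^{-tA^*}w_j)$ solves \eqref{os} up to an error $o(|w_j|)$. On any fixed interval $[0,T]$, it thus differs by $o(|w_j|)$ from the extremal with the same initial value. For that extremal and large $j$, we get $c|w_j|\le d(t)\le K|w_j|$, with $c$ and $K$ independent of $T$. This contradicts \eqref{dich} at $t=T/2$ if $T$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bounds are in Theorems \ref{th:turnpike} and \ref{th:main}. For the converse statements, we use $g=g_0$.

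(i) If the error is $O(T^{-\frac{r+2}{r-2}})$, then \eqref{lower} gives $\Gamma(w)\ge cT^{-2}|w|^2-KT^{-\frac{2r}{r-2}}$. The choice $T=T_0|w|^{-\frac{r-2}2}$, with $T_0$ large, yields \eqref{G}. If $\Gamma(w)=0$ for some $w\neq0$, we may assume $|w|\le1$, and \eqref{lower} gives the lower bound $c/T$.

(ii) Since $G\ge0$ and $\lambda=0$, dynamic programming gives $-\cR(x,T)\le\tW(\xi_T(T/2))$. Also $\tW$ is Lipschitz near $0$. So either of the two properties implies $-\cR\le Ke^{-\mu T}$ on $\Omega$ for large $T$. Now \eqref{lower}, with $T=T_0\log(e/|w|)$ and $T_0$ large, gives \eqref{log}.

Let $U$ be semialgebraic and $N\ne\{0\}$. The closure of $\{e^{tA^*}|_N:t\in\R\}$ is a closed subgroup of a torus, hence a real algebraic set. By the Tarski-Seidenberg theorem, $s\mapsto\min_{|w|=s}\Gamma(w)$ is semialgebraic. As $s\to0^+$, it is therefore either identically zero or equivalent to $cs^{\alpha}$ for some rational $\alpha$ (see \cite{BCR}). By \eqref{log}, the second case holds, with $\alpha\le2$. This gives (G$_2$).
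\end{proof}

\subsection{Examples}

\begin{example}[The rate $1/T$ under the hypotheses of \cite{EKPZ}]\label{ex:osc}
Take
\[
\dot y_1=y_2,\quad\dot y_2=-y_1+u,\qquad U=[1,\infty),\quad C=I,\quad z=0,\quad g=0 .
\]
The matrix $A$ is invertible. For $b\in\R^2$, the nonnegative control $\frac1\pi\big(|b|-(b,e^{-tA}B)\big)$ steers $b$ to $0$ in time $2\pi$. It can be added to any admissible control, so $(A,B)$ is $U$-stabilizable.

Here $\bu=1$, $\by=(1,0)$, $\bp=(0,1)$, $\nu=2$ and $G(\xi)=-\xi_2$. Since $A$ is skew-symmetric, $\big|\frac d{dt}|\xi|\big|\le v\le L/2$. Consequently $\tW(\xi)\ge2|\xi|$ and $\lambda=0$.

Let $x\ne\by$ and $T\ge1/|\xi_0|$. Follow the infinite horizon optimal trajectory $\xi^+$ up to a time $t\le T$, and then use $v=0$. With $s:=|\xi^+(t)|$, the cost is at most $\tW(\xi_0)-2s+\frac12(T-t)s^2+s$. Take for $t$ the first time at which $s=1/T$, or $t=T$ if there is no such time. Together with Theorem \ref{th:main}, this gives
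\[
-\frac KT\le\cR(x,T)\le-\frac1{2T}.
\]
For the optimal trajectory $\xi_T$ and any $t\in[0,T]$, we have
\[
\int_0^tL\ge\tW(\xi_0)-\tW(\xi_T(t)),\qquad\int_t^TL+G(\xi_T(T))\ge-2|\xi_T(t)| .
\]
As $\xi_T$ is uniformly bounded and $\tW$ is locally Lipschitz, $\cR(x,T)\ge-K|\xi_T(t)|$. Therefore
\[
|y_T(t)-\by|\ge c/T\qquad\text{for all }t\in[0,T].
\]
So there is no exponential turnpike, and the integral bound in \eqref{tp} is sharp at $t=T/4$.
\end{example}

\begin{example}[All intermediate rates occur]
Let $2<r<\infty$ and $r'=r/(r-1)$. Take $\dot y=u_1$ in $\R$, with $U=\{u\in\R^2:u_2\ge1+|u_1|^{r'}\}$, $C=1$, $z=0$ and $g=0$. Then $\by=\bp=0$, $\bu=\nu=(0,1)$, $\cO=\R$, $g=g_0$, and
\[
\Gamma(w)=\max_{s\ge0}\big\{|w|s-s^{r'}-\tfrac12s^2-\tfrac12s^{2r'}\big\}.
\]
This is comparable to $|w|^r$ for $|w|\le1$. By \eqref{main}, and by \eqref{lower} with $|w|=\varepsilon T^{-2/(r-2)}$ and $\varepsilon$ small, the error on $[-1,1]$ is of exact order $T^{-\frac{r+2}{r-2}}$.
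\end{example}

\begin{example}[Condition \eqref{Q} cannot be omitted]
Take $A=\operatorname{diag}(-1,0)$, $B=C=I$, $z=(1,0)$, $U=\{u_2\ge u_1^2\}$ and $g=0$. Then $\bu=\by=0$ and $V_s=\frac12$. Every $x$ with $x_2\le0$ can be steered exponentially to $\by$.

For such $x$, use the control $(0,-x_2)$ on $[0,1]$, followed by $(\varepsilon,\varepsilon^2)$ with $\varepsilon\le1$. This gives
\[
V(x,T)-V_sT\le K-\varepsilon T+K(\varepsilon^2T+\varepsilon^4T^3).
\]
With $\varepsilon=cT^{-2/3}$ and $c$ small, the right-hand side tends to $-\infty$. If $x_2>0$, then \eqref{halfspace} applies. So $V(x,T)-V_sT$ has no finite limit at any point.
\end{example}

\begin{example}[The boundary of $\cD$]
Take $\dot y=y+u$ in $\R$, with $U=(-\infty,0]$, $C=1$, $z=0$ and $g(y)=\max\{-y,-1\}$. Then $\bu=\by=0$ and $\cD=[0,\infty)$. The convergence is exponential on compact subsets of $(0,\infty)$. The backward trajectory $y(s)=e^s$ shows that $\lambda\le-\frac34$. On the other hand, trajectories from $0$ stay nonpositive, so $V(0,T)=0\ne W(0)+\lambda$.
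\end{example}

\section{Conclusions and open problems}\label{sec:open}

The expansion $V(x,T)\sim W(x)+V_sT+\lambda$ holds near the turnpike exactly when Brammer's test is passed by the eigenvalues with nonnegative real part. Its optimal general rate is $1/T$, and faster rates are determined by the growth of the Hamiltonian along the neutral modes. The following points are not settled here.

\subsection{Pointwise decay of the state}
In the general case, \eqref{tp} gives $|y_T(T/2)-\by|=O(T^{-1/2})$, while Example \ref{ex:osc} gives the lower bound $c/T$. We do not know the optimal pointwise exponent.

\subsection{Jordan blocks and general convex sets}
If $k\ge2$ and (G$_2$) fails, the bounds \eqref{main} and \eqref{lower} do not match. For sets that are not semialgebraic, (G$_2$) is equivalent to \eqref{dich}, but we have shown it to be necessary for the exponential decay of $\cR$ only up to the logarithm in \eqref{log}.

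\subsection{Steady problems without Slater's condition}
Theorem \ref{th:main}(iii) gives no rate. We also do not know whether it extends to every closed convex set for which the steady problem has a multiplier.

\appendix

\section{Proof of the turnpike property}\label{app:tp}

The first lemma extracts an eigenvector from an orbit by averaging, in the spirit of \cite{Br}.

\begin{lemma}\label{lem:avg}
Let $Z\subseteq\R^n$ be closed and convex, with $0\in Z$. Let $w\ne0$ satisfy $e^{-tA^*}w\in Z$ for all $t\ge0$. Assume that $w\in E_c$, or that $w\in E_u$ and $Z$ is a cone. Then $A^*$ has an eigenvector $f$, with eigenvalue $\zeta$, such that either $\zeta$ and $f$ are real and $f\in Z$, or $\zeta\notin\R$ and $\re(e^{i\beta}f)\in Z$ for all $\beta\in\R$. We have $\re\zeta=0$ if $w\in E_c$, and $\re\zeta>0$ if $w\in E_u$.
\end{lemma}

\begin{proof}
By the Jordan decomposition, there are $\alpha\ge0$ and an integer $j\ge0$ such that
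\[
b(t):=t^{-j}e^{\alpha t}e^{-tA^*}w=\sum_\omega e^{-i\omega t}f_\omega+o(1)\qquad(t\to\infty).
\]
Here the sum is finite, the $f_\omega$ are not all zero, $f_{-\omega}=\overline{f_\omega}$, and $A^*f_\omega=(\alpha+i\omega)f_\omega$. Also, $\alpha=0$ exactly when $w\in E_c$. In both cases, $b(t)\in Z$ for $t\ge1$.

Average $b$ over $[1,S]$ with the nonnegative weights $1$ and $1+\cos(\omega t+\beta)$, where $\omega\neq0$, and let $S\to\infty$. We find that $f_0\in Z$ and $f_0+\re(e^{i\beta}f_\omega)\in Z$. Take $f=f_0$ if $f_0\ne0$, and any nonzero $f_\omega$ otherwise.
\end{proof}

For $Y$ as in Definition \ref{def:test}, put $\sigma_Y(\pi):=\max\{-(\pi,v):v\in Y,\ |v|\le1\}$. This function is nonnegative, $1$-Lipschitz and positively homogeneous. It vanishes exactly when $(\pi,\cdot)\ge0$ on $Y$.

Suppose that all neutral eigenvalues are $Y$-controllable, and apply Lemma \ref{lem:avg} to the cone $Z=\{\eta:\sigma_Y(B^*\eta)=0\}$. It shows that for each $w\in E_c\setminus\{0\}$ there is $t\ge0$ with $\sigma_Y(B^*e^{-tA^*}w)>0$. By compactness of the unit sphere, for all large $\tau$,
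\begin{equation}\label{sigma}
\int_0^\tau\sigma_Y(B^*e^{-tA^*}w)\,dt\ge c|w|\qquad\forall\,w\in E_c .
\end{equation}

\begin{lemma}\label{lem:obs}
Assume that all neutral eigenvalues are $U_0$-controllable. For $\tau$ large enough, the function $\Phi(w):=\int_0^\tau h(B^*e^{-tA^*}w)\,dt$ satisfies $\Phi(w)\ge c|w|-K$ on $E_c$. In the second and third cases of \eqref{Psi}, it also satisfies $\Phi(w)\ge c\min\{|w|,1\}^r$ on $E_c$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{sigma} and $h\ge\sigma_{U_0}-|\nu|-\frac12$. The functions $\Phi$ and $\Gamma$ are nondecreasing along rays. So it suffices to prove the second bound for $|w|\le1$.

\step{1}{The case $r=2$}
If the bound fails for every $\tau$, there are $w_j\in E_c$, with $\varepsilon_j:=|w_j|\in(0,1]$, such that $\int_0^jh(B^*e^{-tA^*}w_j)\,dt\le\varepsilon_j^2/j$. The convex functions $h_j(\pi):=\varepsilon_j^{-2}h(\varepsilon_j\pi)$ satisfy $0\le h_j\le\frac12|\pi|^2$. Along a subsequence, $h_j\to h_\infty$ locally uniformly and $w_j/\varepsilon_j\to w\ne0$. Then $h_\infty(B^*e^{-tA^*}w)=0$ for all $t\ge0$.

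Apply Lemma \ref{lem:avg} to $Z=\{\eta:h_\infty(B^*\eta)=0\}$. It gives $w'\in N$, with $0<|w'|\le1$ after rescaling, whose whole orbit $\{e^{tA^*}w'\}$ lies in $Z$. This orbit is bounded, so $\Gamma(\varepsilon_jw')=o(\varepsilon_j^2)$. This contradicts (G$_2$).

\step{2}{The semisimple case}
Here $E_c=N$. Let $\pm i\omega_j$ be the distinct nonzero neutral eigenvalues, and let $\delta:=1/(4n)$. Consider the vectors
\[
\chi(t):=\big(1,(\cos\omega_jt)_j,(\sin\omega_jt)_j\big),\qquad b_s:=\big(1,(\delta\cos\omega_js)_j,(\delta\sin\omega_js)_j\big).
\]
The Gram matrix $\mathcal G_\tau:=\frac1\tau\int_0^\tau\chi\chi^\top$ tends to $\operatorname{diag}(1,\frac12,\dots,\frac12)$ as $\tau\to\infty$. So, uniformly in $s$ and $t$,
\[
m_s(t):=(\mathcal G_\tau^{-1}b_s,\chi(t))=1+2\delta\sum_j\cos\omega_j(t-s)+o(1).
\]
For large $\tau$, we thus have $0\le m_s\le2$, while $\frac1\tau\int_0^\tau m_s\chi=b_s$.

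Let $w_0$ be the spectral component of $w$ in $\ker A^*$, and put $w':=w_0+\delta(w-w_0)$. Then
\[
\frac1\tau\int_0^\tau m_s(t)\,e^{-tA^*}w\,dt=e^{-sA^*}w'\qquad\forall\,s\in\R .
\]
Jensen's inequality gives $\Gamma(w')\le\frac2\tau\Phi(w)$. Since $|w'|\ge c|w|$, the bound follows from \eqref{G}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Take $\tau$ as in Lemma \ref{lem:obs}.

\step{1}{Energy estimate}
The component $q_h$ solves a linear equation with a hyperbolic matrix and a source of size at most $K|C\xi|$. Solve for its part in $E_u$ forward from $a$, and for its part in $E_s$ backward from $b$. This gives
\[
\int_a^b|q_h|^2\le K\Big(|q_h(a)|^2+|q_h(b)|^2+\int_a^b|C\xi|^2\Big).
\]
Combining this with \eqref{energy} and \eqref{det}, we obtain
\begin{equation}\label{cacc}
\int_a^bD\le K\sum_{s\in\{a,b\}}\big(|q(s)|\,|\xi(s)|+|\xi(s)|^2+|q_h(s)|^2\big).
\end{equation}
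In particular, $\int_0^TD\le K\rho^2\le K$.

\step{2}{Estimates on a window}
Let $I=[a,a+\tau]$ and $\delta_I:=\int_ID\le K$. The norms of $\xi$ and $q_h$ in $H^1(I)$ are at most $K\delta_I^{1/2}$, so
\begin{equation}\label{sob}
\sup_I\big(|\xi|^2+|q_h|^2\big)\le K\delta_I .
\end{equation}
By Duhamel's formula, $q(t)=e^{-(t-a)A^*}q_c(a)+\eta(t)$ on $I$, with $\sup_I|\eta|^2\le K\delta_I$. The convexity of $h$ and \eqref{hb} give
\[
h\big(\tfrac12B^*e^{-(t-a)A^*}q_c(a)\big)\le\tfrac12h(B^*q(t))+\tfrac14|B^*\eta(t)|^2 .
\]
Hence $\Phi(q_c(a)/2)\le K\delta_I$. By Lemma \ref{lem:obs}, we first get $|q_c(a)|\le K$ and then, if $r<\infty$, $|q_c(a)|^r\le K\delta_I$. Since $r\ge2$ and $\delta_I\le K$, this proves \eqref{window}.

\step{3}{Iteration}
Put $F(t):=\int_t^{T-t}D$ and $\theta:=\frac12+\frac1r$, and let $t+\tau\le T/2$. Apply \eqref{cacc} on $[t,T-t]$. Bound its right-hand side by \eqref{window} and \eqref{sob} on the windows $[t,t+\tau]$ and $[T-t-\tau,T-t]$. We get $F(t)\le K\big(F(t)-F(t+\tau)\big)^\theta$, that is,
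\[
F(t+\tau)\le F(t)-c\,F(t)^{1/\theta}.
\]
If $r=2$, then $\theta=1$ and $F(t)\le KF(0)e^{-\mu t}\le K\rho^2e^{-\mu t}$.

If $r>2$, put $\beta:=(1-\theta)/\theta$. As long as $F(t+\tau)>0$, the convexity of $s\mapsto s^{-\beta}$ gives $F(t+\tau)^{-\beta}\ge F(t)^{-\beta}+c\beta$. Since $F$ is nonincreasing and $F(0)\le K$, it follows that $F(t)\le K(1+t)^{-1/\beta}$. Finally, $1/\beta=\frac{r+2}{r-2}$, which is $1$ for $r=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:turnpike}]
We may assume $\cO\neq\emptyset$, so that the neutral eigenvalues are $U_0$-controllable by Proposition \ref{prop:domain}. By Lemmas \ref{lem:cvx} and \ref{lem:ends}, every optimal pair comes from an extremal with $\rho\le K$. For $T\le\tau$, the estimates follow from Gronwall's lemma.

For $T\ge\tau$, the integral bound in \eqref{tp} follows from \eqref{decay}. Each point of $[t,T-t]$ lies in a window of length $\tau$ contained in $[t',T-t']$, where $t':=\max\{t-\tau,0\}$. So \eqref{window} gives the pointwise bound. If $r=2$, it bounds $|q|$ in the same way, and $|v|\le|B^*q|$ by \eqref{hb}. This proves \eqref{exptp}.
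\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:face}]
For $\varepsilon\in[0,1]$, we have $h\ge\varepsilon\sigma_{U_\nu}-\varepsilon^2/2$. So \eqref{sigma} with $Y=U_\nu$ gives $\tau\Gamma(w)\ge c\varepsilon|w|-\tau\varepsilon^2/2$. Taking for $\varepsilon$ a small multiple of $|w|$ proves (G$_2$).

Now let $U$ be a polyhedron, and let $f$ violate the test for $Y=U_\nu$ at a neutral eigenvalue. Put $w:=\re f\in N\setminus\{0\}$. Then $(B^*e^{tA^*}w,v)\ge0$ for all $t\in\R$ and $v\in U_\nu$. The cone generated by $U_0$ has finitely many generators $v_i\in U_0$. For each of them, either $v_i\in U_\nu$ or $(\nu,v_i)>0$. Hence, for small $\varepsilon>0$, we have $(\nu+\varepsilon B^*e^{tA^*}w,v_i)\ge0$ for all $i$ and $t$. It follows that $\Gamma(\varepsilon w)=0$.
\end{proof}

\section{The domain of $W$}\label{app:dom}

For $w\in\R^n$, define
\[
\Sigma(w):=\int_0^\infty\sup_{v\in U_0}\big(-e^{-tA^*}w,Bv\big)\,dt\in[0,+\infty].
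\]

\begin{proposition}\label{prop:domain}
Assume \eqref{Q}. If some neutral eigenvalue is not $U_0$-controllable, then $\cO=\emptyset$. Otherwise,
\begin{equation}\label{dom}
\cO=\by+\operatorname{int}\{\xi\in\R^n:(w,\xi)\le\Sigma(w)\ \ \forall w\in E_u\},
\end{equation}
and $\by\in\cO$ if and only if all eigenvalues with positive real part are $U_0$-controllable.
\end{proposition}

In particular, if no eigenvalue has positive real part and the neutral ones are $U_0$-controllable, then $\cO=\R^n$, however small $U$ is.

\begin{proof}
By \eqref{Q}, the eigenvalue $0$, if present, is $U_0$-controllable. If $f$ violates the test at a nonzero neutral eigenvalue, then $|f^\top\xi(t)|$ is constant along trajectories. So $f^\top\xi_0=0$ on $\cD-\by$, and $\cO=\emptyset$.

Assume now that all neutral eigenvalues are $U_0$-controllable. Let $X_s=(E_c\oplus E_u)^\perp$ be the stable subspace of $A$. The convex set
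\[
\mathcal N:=X_s+\Big\{-\int_0^Se^{-tA}Bv(t)\,dt\ :\ S>0,\ v\in L^2(0,S;U_0)\Big\}
\]
consists of states that can be steered to $X_s$ in finite time. So $\mathcal N\subseteq\cD-\by$. Its support function equals $\Sigma$ on $E_c\oplus E_u$ and $+\infty$ elsewhere.

Let $w=w_c+w_u\in E_c\oplus E_u$, with $w_c\ne0$. Applying \eqref{sigma} on each window $[t,t+\tau]$ and integrating in $t$ gives
\[
\tau\,\Sigma(w)\ge c\int_0^\infty|e^{-tA^*}w_c|\,dt-K|w_u|=+\infty .
\]
Hence $\overline{\mathcal N}=\{\xi:(w,\xi)\le\Sigma(w)\ \forall w\in E_u\}$.

For a trajectory of finite cost and $w\in E_u$, we have
\[
(w,\xi_0)=-\int_0^\infty(e^{-tA^*}w,Bv)\,dt\le\Sigma(w).
\]
So $\mathcal N\subseteq\cD-\by\subseteq\overline{\mathcal N}$. A convex set and its closure have the same interior, and \eqref{dom} follows.

Finally, $0\in\operatorname{int}\mathcal N$ if and only if $\Sigma>0$ on $E_u\setminus\{0\}$. Now $\Sigma(w)=0$ means that $e^{-tA^*}w$ lies in the cone $\{\eta:(\eta,Bv)\ge0\ \forall v\in U_0\}$ for all $t\ge0$. If this happens for some $w\in E_u\setminus\{0\}$, Lemma \ref{lem:avg} produces an eigenvalue with positive real part that is not $U_0$-controllable. Conversely, if $f$ violates the test at such an eigenvalue, then $\Sigma(\re f)=0$.
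\end{proof}

\end{document}
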